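\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corr}{Correspondence Principle}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qand}{\quad\textrm{and}\quad}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[An inverse theorem for Pl\"unnecke inequalities]{An inverse theorem for Pl\"unnecke inequalities in countable abelian groups}
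\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11B13; Secondary: 11P70, 37A15}
\keywords{Additive bases, impact functions, Kronecker factor, inverse theorems}

\begin{abstract}
Adding a basis of order $k$ to a set of given density raises the density by an amount of order at least $1/k$. For symmetric bases in an arbitrary countable abelian group, we show that such a small gain is always caused by characters. If the gain is $\delta$, then the set lies within $O(\delta\sqrt{k\log k})$ of an almost periodic set. This is optimal up to the logarithm, and for weakly mixing actions it improves the order $1/k$ in Pl\"unnecke's bound to $1/\sqrt{k\log k}$.

We also show that if the gain is $O(1/k)$ and $k$ is large, then boundedly many characters suffice, whatever the group and the basis. It follows that Pl\"unnecke's order of magnitude is attained precisely by those symmetric bases which lie in a Bohr set of radius $O(1/k)$.
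\end{abstract}

\maketitle

\section{Introduction}

\subsection{General comments}
Throughout, $G$ is a countable abelian group, possibly finite, which we write multiplicatively. For $B\subset G$, the supremum and the infimum of $m(\one_B)$ over all invariant means $m$ on $G$ are the \emph{upper} and \emph{lower Banach densities} $d^*(B)$ and $d_*(B)$. A set $A\subset G$ is a \emph{basis of order $k$} if $d^*(A^k)=1$, or equivalently, if $A^k$ contains a translate of every finite set. We call $A$ \emph{symmetric} if $e\in A=A^{-1}$. The \emph{impact functions} of $A$ are
\[
I^*_A(\alpha)=\inf\big\{d^*(AB):d^*(B)\ge\alpha\big\},
\qquad
I_*^A(\alpha)=\inf\big\{d_*(AB):d_*(B)\ge\alpha\big\}.
\]

Building on work of Erd\H{o}s \cite{Er}, Pl\"unnecke \cite{Pl} and Jin \cite{Jin} in the integers, Bj\"orklund and Fish \cite{BF} proved that both impact functions of a basis of order $k$ are at least
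\begin{equation}\label{plunnecke}
\alpha^{1-1/k}=\alpha+\frac{\alpha\log(1/\alpha)}{k}+O_\alpha(k^{-2}).
\end{equation}
The order $1/k$ of the gain cannot be improved. If $\chi$ is a character with dense image, then the preimage under $\chi$ of the centred arc of measure $2/k$ is a symmetric basis of order $k$, and it raises the density of the preimage of any arc by at most $2/k$.

This paper is about the inverse problem: does a gain of order $1/k$ always come from characters? For fixed $\alpha$ and symmetric bases we show that it does. We also show that, in the absence of characters, the gain is nearly the square root of the one in \eqref{plunnecke}.

\subsection{$G$-spaces and the Kronecker factor}
A \emph{$G$-space} is a probability space $(X,\mu)$, with $L^2(X,\mu)$ separable, on which $G$ acts by measure-preserving bijections. We write $T_gf(x)=f(gx)$. If $T_gf=\chi(g)f$ for all $g$ and $f\ne0$, then $f$ is an \emph{eigenfunction} with \emph{eigenvalue} $\chi$.

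Suppose $(X,\mu)$ is ergodic. The eigenfunctions generate the \emph{Kronecker factor} $\cZ$, and $X$ is \emph{weakly mixing} if $\cZ$ is trivial. We use three standard facts. Eigenfunctions have constant modulus. The space $L^2(\cZ)$ is their closed span, and it consists of the functions with precompact orbits. Its orthogonal complement consists of the functions whose spectral measures have no atoms.

Banach densities are linked to $G$-spaces by the following result, taken from Appendix~I of \cite{BF}.

\begin{corr}
Let $A,B\subset G$. There are a compact metrizable space $X$ on which $G$ acts by homeomorphisms, a point $x_o$ with dense orbit, a clopen set $\widetilde B$ with $B=\{g:gx_o\in\widetilde B\}$, and ergodic invariant probability measures $\mu,\nu$ such that
\[
\mu(\widetilde B)=d^*(B),\quad \mu(A\widetilde B)\le d^*(AB),\quad
\nu(\widetilde B)\ge d_*(B),\quad \nu(A\widetilde B)\le d_*(AB).
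\]
\end{corr}

\subsection{Statements of the main results}
Our first theorem applies to a class of sets which is wider than the class of bases.

\begin{definition}[Averaging basis]
A set $A\subset G$ is an \emph{averaging basis of order $k$} if there are finitely supported probability measures $\eta_n$ on $A^k$ such that $\int\chi\,d\eta_n\to0$ for every non-trivial character $\chi$.
\end{definition}

Every basis of order $k$ qualifies, since $A^k$ then contains a F\o lner sequence. So does every $A$ for which $A^k$ is equidistributed. We put
\[
L_k=\sqrt{k\log k}.
\]

\begin{theorem}\label{thm1}
Let $(X,\mu)$ be an ergodic $G$-space and let $A$ be a symmetric averaging basis of order $k\ge2$. For every measurable $B\subset X$ there is a set $B_o\in\cZ$ with
\[
\mu(B\triangle B_o)\le 2500\,L_k\cdot\big(\mu(AB)-\mu(B)\big).
\]
In particular, if $X$ is weakly mixing, then
\[
\mu(AB)\ge\mu(B)+\frac{\min\{\mu(B),1-\mu(B)\}}{2500\sqrt{k\log k}}.
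\]
\end{theorem}

\begin{example}\label{example}
The factor $2500L_k$ cannot be replaced by anything smaller than $\sqrt k/2$. Let $k$ be odd, let $Y$ be a Bernoulli $\bZ$-space and let $Y_o\subset Y$ have measure $1/2$. The coordinatewise action of $\bZ^k$ on $Y^k$ is weakly mixing, and the union $A$ of the coordinate axes is a symmetric basis of order $k$. Let $B$ be the set of points with more than $k/2$ coordinates in $Y_o$. Then $\mu(B)=1/2$, while
\[
\mu(AB)-\mu(B)=2^{-k}\binom{k}{(k-1)/2}\le k^{-1/2}.
\]
\end{example}

By a \emph{trigonometric polynomial} we mean a finite linear combination of characters of $G$.

\begin{corollary}\label{cor1}
Let $A$ be a symmetric averaging basis of order $k\ge2$, let $B\subset G$ and let $\eps>0$. There are an invariant mean $m$ with $m(\one_B)=d^*(B)$ and a trigonometric polynomial $p$ such that
\[
m\big(|\one_B-p|^2\big)\le2500\,L_k\cdot\big(d^*(AB)-d^*(B)\big)+\eps.
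\]
\end{corollary}

As in \cite{BF}, it is enough that $A^k$ has positive density.

\begin{theorem}\label{thm2}
Let $A\subset G$ be symmetric and suppose $d^*(A^k)>0$ for some $k\ge1$. Then the conclusions of Theorem \ref{thm1} hold with $\lfloor 3k/d^*(A^k)\rfloor$ in place of $k$.
\end{theorem}

When the gain has the order of magnitude in \eqref{plunnecke}, the number of characters is bounded independently of the group, the action and the basis.

\begin{theorem}\label{thm3}
For all $\lambda,\eps>0$ there is a number $R=R(\lambda,\eps)$ with the following property. Let $G$ be a countable abelian group, $(X,\mu)$ an ergodic $G$-space and $A$ a symmetric basis of order $k\ge R$. If $B\subset X$ is measurable and
\[
\mu(AB)\le\mu(B)+\frac\lambda k,
\]
then $\|\one_B-f\|_2\le\eps$ for some linear combination $f$ of at most $R$ eigenfunctions, whose eigenvalues $\chi$ satisfy
\begin{equation}\label{bohr}
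|\chi(a)-1|\le\frac Rk\quad\textrm{for all $a\in A$.}
\end{equation}
\end{theorem}

Example \ref{example} shows that a lower bound on $k$ is necessary here.

\begin{corollary}\label{cor2}
Let $A$ be a symmetric basis of order $k\ge R=R(\lambda,\eps)$, and suppose $B\subset G$ satisfies $d^*(AB)\le d^*(B)+\lambda/k$. Then there are an invariant mean $m$ with $m(\one_B)=d^*(B)$ and a linear combination $p$ of at most $R$ characters satisfying \eqref{bohr}, such that $m(|\one_B-p|^2)\le\eps^2$.
\end{corollary}

Finally, we identify the symmetric bases for which \eqref{plunnecke} has the right order. For $G$ non-trivial, define the \emph{width} of $A$ by
\[
w(A)=\inf_{\chi\ne1}\ \sup_{a\in A}|\chi(a)-1|.
\]

\begin{corollary}\label{cor3}
Fix $0<\alpha<1$. Along any sequence of symmetric bases $A_n$ of orders $k_n$, in non-trivial countable abelian groups $G_n$,
\[
k_n\cdot\big(I^*_{A_n}(\alpha)-\alpha\big)\ \textrm{is bounded}
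\iff
k_n\cdot w(A_n)\ \textrm{is bounded}.
\]
The same holds for the lower impact functions.
\end{corollary}

\subsection{Connection to earlier works}
The direct inequality of \cite{BF} was extended to several summands by Bulinski and Fish \cite{BuF}. New proofs of Pl\"unnecke's inequality for finite sets were given by Petridis \cite{Pe} and, recently, by Nair, Namayandeh and Zhu \cite{NNZ}.

Inverse theorems for densities of product sets have been proved by Griesmer \cite{Gr}, by Bj\"orklund and Fish \cite{BF2} and by Ackelsberg and Richter \cite{AR}. These are theorems of Kneser type, in which both sets have positive density. A basis may well have density zero, and we are not aware of an earlier inverse theorem for \eqref{plunnecke}.

For particular bases, both of our phenomena are familiar. A gain of order $k^{-1/2}$ occurs in Harper's isoperimetric inequality for the discrete cube \cite{Ha}, on which Example \ref{example} is modelled. For $G=(\bZ/2k\bZ)^n$ and $A=\{-1,0,1\}^n$, Theorem \ref{thm3} is a qualitative junta theorem in the tradition of Kahn, Kalai and Linial \cite{KKL}, Friedgut \cite{Fr} and Austin \cite{Au}. Those proofs use the product structure through hypercontractivity, whereas a general basis has no coordinates.

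We leave four points open. We do not know whether the logarithm in Theorem \ref{thm1} is needed, or whether the theorem holds for all ergodic bases in the sense of \cite{BF}. We obtain no bound for $R(\lambda,\eps)$. Lastly, symmetry is essential to our proof, so for a general basis $A$ the results apply only to $A\cup A^{-1}\cup\{e\}$.

\subsection{An outline of the proof of Theorem \ref{thm1}}
The proof rests on three propositions.

\subsubsection{Sets with slow growth}
The first one is Petridis's form \cite{Pe} of Pl\"unnecke's inequality, which was adapted to $G$-spaces in \cite{BF}. We need a version in which $A$ may be infinite and one subset serves for all powers.

\begin{proposition}\label{prop1}
Let $(X,\mu)$ be a $G$-space, let $e\in A\subset G$ and let $\kappa>0$. Every measurable $B\subset X$ has a measurable subset $B'$ such that
\[
\mu(B\setminus B')\le\frac{\mu(AB\setminus B)}{\kappa}
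\qand
\mu(A^nB')\le(1+\kappa)^n\mu(B')\quad\textrm{for all $n\ge0$.}
\]
\end{proposition}

It allows us to replace sets by functions of the following kind. For $0<\theta\le1$, call a measurable function $\varphi:X\to[0,1]$ \emph{$\theta$-slow} if
\[
|\varphi(ax)-\varphi(x)|\le\theta\varphi(x)\quad\textrm{for all $a\in A$ and $x\in X$.}
\]

\subsubsection{A spectral gap over the Kronecker factor}
In the next two propositions, $X$, $A$ and $k$ are as in Theorem \ref{thm1}.

\begin{proposition}\label{prop2}
There are self-adjoint operators $0\le P_1,\dots,P_k\le1$ on $L^2(X,\mu)$, each of them the weak limit of a sequence of operators $T_b$ with $b\in A^2$, such that $P=\frac1k\sum_iP_i$ is the identity on $L^2(\cZ)$ and
\[
\ip{(1-P)f}{f}\ge k^{-2}\|f\|_2^2\quad\textrm{for all $f\perp L^2(\cZ)$.}
\]
\end{proposition}

\subsubsection{A gradient estimate}
The main work lies in the third proposition. Put $S_t=e^{t(P-1)}$.

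\begin{proposition}\label{prop3}
For every $\theta$-slow function $\varphi$ and every $t>0$,
\[
t\cdot\ip{(1-P)S_t\varphi}{S_t\varphi}\le50\,k\theta^2\|\varphi\|_2^2.
\]
\end{proposition}

The trivial bound here has $t$ in place of $k$, and we shall need $t$ as large as $k^2$. The idea is to travel from $x$ to an almost independent point $a_1\cdots a_kx$, and to track the part of the gradient at $x$ which can still be detected after $m$ steps. By the end, almost all of its fluctuation has become undetectable. On the other hand, one step can hide only $O(\theta^2)$ of its energy, since otherwise we could steer a random walk so as to change $\varphi$ at one point but not at its neighbour.

\subsubsection{Proof of Theorem \ref{thm1}}
We first show that every $\theta$-slow $\varphi$ satisfies
\begin{equation}\label{poincare}
\|\varphi-\bE(\varphi|\cZ)\|_2\le12\,\theta L_k\|\varphi\|_2.
\end{equation}
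For $b\in A^2$ we have $|T_b\varphi-\varphi|\le3\theta\varphi$, and hence
\[
\ip{(1-P)S_t\varphi}{S_t\varphi}\le\ip{(1-P)\varphi}{\varphi}\le\tfrac92\theta^2\|\varphi\|_2^2.
\]
We use this for $t\le k$ and Proposition \ref{prop3} for $t\ge k$. Together with Proposition \ref{prop2}, this gives
\begin{align*}
(1-e^{-2})\|\varphi-\bE(\varphi|\cZ)\|_2^2
&\le\|\varphi\|_2^2-\|S_{k^2}\varphi\|_2^2
=2\int_0^{k^2}\ip{(1-P)S_t\varphi}{S_t\varphi}\,dt\\
&\le(9k+100k\log k)\,\theta^2\|\varphi\|_2^2,
\end{align*}
and \eqref{poincare} follows because $k\ge2$.

Next we claim that, for measurable $D\subset X$,
\begin{equation}\label{cheeger}
\bE(\one_D|\cZ)\le\tfrac23\quad\Longrightarrow\quad\mu(D)\le300\,L_k\cdot\mu(AD\setminus D).
\end{equation}
Suppose this fails for $D$, and set $\theta=1/(75L_k)$. Proposition \ref{prop1} with $\kappa=\theta/4$ gives $D'\subset D$ of positive measure with $\mu(A^nD')\le(1+\theta/4)^n\mu(D')$ for all $n$. Put
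\[
n(x)=\inf\{n\ge0:x\in A^nD'\}\qand\varphi(x)=(1+\theta)^{-n(x)}.
\]
Since $A$ is symmetric, $\varphi$ is $\theta$-slow. With $q=(1+\theta)^{-2}$,
\[
\|\varphi\|_2^2=(1-q)\sum_{n\ge0}q^n\mu(A^nD')\le\frac{2+\theta}{7/4+\theta}\,\mu(D')\le\frac87\,\mu(D').
\]
As $\varphi=1$ on $D'$, we get $\|\varphi-\one_{D'}\|_2^2\le\mu(D')/7$. The hypothesis on $D$ gives $\|\one_{D'}-\bE(\one_{D'}|\cZ)\|_2^2\ge\mu(D')/3$. So \eqref{poincare} implies
\[
0.19<\frac1{\sqrt3}-\frac1{\sqrt7}\le\frac{12}{75}\sqrt{\frac87}<0.18,
\]
a contradiction. This proves \eqref{cheeger}.

Now let $\delta=\mu(AB\setminus B)$, $p=\bE(\one_B|\cZ)$ and $p^+=\bE(\one_{AB}|\cZ)$. Then $T_ap\le p^+$ almost everywhere for all $a\in A$, and $\int(p^+-p)\,d\mu=\delta$. Choose $s\in[1/3,2/3]$ such that $M=\{p\le s<p^+\}$ has measure at most $3\delta$, and put
\[
B_o=\{p>s\},\qquad D_1=B\cap\{p^+\le s\},\qquad D_2=B_o\setminus AB.
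\]
Both $D_1$ and $D_2$ satisfy the hypothesis of \eqref{cheeger}. Up to null sets,
\[
AD_1\subset AB\cap\{p\le s\}\qand AD_2\subset\{p^+>s\}\setminus B,
\]
so $AD_i\setminus D_i\subset(AB\setminus B)\cup M$. Thus $\mu(D_i)\le1200L_k\delta$. Since $B\triangle B_o$ is covered by $D_1$, $D_2$, $M$ and $AB\setminus B$, its measure is at most $(2400L_k+4)\delta\le2500L_k\delta$. \qed

\subsubsection{Proof of Theorem \ref{thm2}}
Let $G_o$ be the subgroup generated by $A$. Suppose some element has word length $n$ with respect to $A$. Taking every $(2k+1)$-th point on a geodesic to it, we find more than $n/(2k+1)$ disjoint translates of $A^k$. Hence $n\le3k/d^*(A^k)$. So $G_o=A^{k'}$ with $k'=\lfloor3k/d^*(A^k)\rfloor$, and $G_o$ has finite index because it has positive density.

The space $X$ therefore splits into finitely many ergodic $G_o$-spaces. Apply Theorem \ref{thm1} to each, and let $B_o$ be the union of the resulting sets. The $G_o$-orbit of $\one_{B_o}$ is precompact, hence so is its $G$-orbit, and thus $B_o\in\cZ$. \qed

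\subsection{An outline of the proof of Theorem \ref{thm3}}
For fixed $k$, a compactness argument makes Theorem \ref{thm1} uniform.

\begin{proposition}\label{prop4}
For all $k\ge2$ and $\delta>0$ there is $R_o=R_o(k,\delta)$ with the following property. Let $G$ be a countable abelian group, $(X,\mu)$ an ergodic $G$-space, $A$ a symmetric basis of order $k$ and $B\subset X$ measurable. Then there is a space $V$ spanned by at most $R_o$ eigenfunctions such that
\[
\dist(\one_B,V)^2\le2500\,L_k\cdot\mu(AB\setminus B)+\delta.
\]
\end{proposition}

Because $L_k=o(k)$, we can reduce to a fixed order by grouping steps.

\subsubsection{Proof of Theorem \ref{thm3}}
Put $\delta=\eps^2/16$ and fix $k_o\ge2$ with
\[
2500\,L_{k_o}\big(e^{2\lambda/(\delta k_o)}-1\big)\le\delta.
\]
Let $k\ge k_o$ and $n=\lceil k/k_o\rceil\le2k/k_o$. Then $A^n$ is a symmetric basis of order $k_o$. Proposition \ref{prop1} with $\kappa=\lambda/(\delta k)$ gives $B'\subset B$ with
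\[
\mu(B\setminus B')\le\delta\qand\mu(A^nB'\setminus B')\le e^{2\lambda/(\delta k_o)}-1.
\]
By Proposition \ref{prop4}, applied to $A^n$ and $B'$, there are at most $R_o=R_o(k_o,\delta)$ orthonormal eigenfunctions $f_i$ whose span is within $\sqrt{2\delta}+\sqrt\delta\le3\sqrt\delta$ of $\one_B$. Discard those with $|\ip{\one_B}{f_i}|\le\tau$, where $\tau=\sqrt{\delta/R_o}$. The span of the others is within $4\sqrt\delta=\eps$ of $\one_B$. As $|f_i|=1$, their eigenvalues satisfy
\[
\tau\,|\chi(a)-1|\le\mu(B\triangle aB)\le2\lambda/k\quad\textrm{for all $a\in A$.}
\]
So $R=\max\{k_o,R_o,2\lambda/\tau\}$ works. \qed

\subsection{An overview of the paper}
Propositions \ref{prop1} and \ref{prop2} have short proofs, given in Sections \ref{sec1} and \ref{sec2}. Section \ref{sec3}, the core of the paper, contains the steering argument and the proof of Proposition \ref{prop3}. Proposition \ref{prop4} is proved in Section \ref{sec4}, and the three corollaries are derived in the Appendix.

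\section{Proof of Proposition \ref{prop1}}\label{sec1}

For measurable $W\subset B$, put $\Phi(W)=\mu(AW)-(1+\kappa)\mu(W)$, and let $c$ be the infimum of $\Phi$. We first show that it is attained. Since
\[
\Phi(W\cup W')+\Phi(W\cap W')\le\Phi(W)+\Phi(W'),
\]
the function $\Phi-c$ is subadditive under intersections. Choose $W_n$ with $\Phi(W_n)\le c+2^{-n}$ and put $V_N=\bigcap_{n>N}W_n$. Then
\[
\Phi(V_N)\le\lim_{n\to\infty}\Phi(W_{N+1}\cap\dots\cap W_n)\le c+2^{-N}.
\]
The sets $V_N$ increase, and $\Phi$ is continuous along increasing unions. So $B'=\bigcup_NV_N$ satisfies $\Phi(B')=c$.

The first assertion follows from
\[
-\kappa\mu(B')\le\Phi(B')\le\Phi(B)=\mu(AB\setminus B)-\kappa\mu(B).
\]

For the second we follow \cite{Pe}. Let $F\subset G$ be finite, let $g\in G$, and put $F'=F\cup\{g\}$ and $W=B'\cap g^{-1}FB'$. Then $gAW\subset FAB'$, and the inequality $\Phi(B')\le\Phi(W)$ gives
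\begin{align*}
\mu(F'AB')-\mu(FAB')&\le\mu(AB')-\mu(AW)\\
&\le(1+\kappa)\big(\mu(B')-\mu(W)\big)\\
&=(1+\kappa)\big(\mu(F'B')-\mu(FB')\big).
\end{align*}
By induction, $\mu(FAB')\le(1+\kappa)\mu(FB')$ for all finite $F$, and hence for all $F\subset G$. It remains to take $F=A^n$ for $n=0,1,2,\dots$. \qed

\section{Proof of Proposition \ref{prop2}}\label{sec2}

Let $(\eta_n)$ be as in the definition of an averaging basis. If $f\perp L^2(\cZ)$, then its spectral measure $\sigma$ has no atoms, so by dominated convergence
\[
\int|\ip{T_gf}{f}|^2\,d\eta_n(g)=\iint\Big(\int\chi\overline{\chi'}\,d\eta_n\Big)\,d\sigma(\chi)\,d\sigma(\chi')\longrightarrow0.
\]
By separability and polarization, there are $g_l\in A^k$ such that $T_{g_l}\to0$ weakly on $L^2(\cZ)^\perp$. Write $g_l=a_{l,1}\cdots a_{l,k}$ with $a_{l,i}\in A$. After passing to a subsequence, $T_{a_{l,i}}$ converges weakly to a contraction $U_i$ for each $i$. These contractions commute with each other and with $G$. Define
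\[
P_i=U_i^*U_i=\lim_{l}\lim_{l'}T_{a_{l,i}^{-1}a_{l',i}}.
\]
The weak topology on contractions is metrizable, so $P_i$ is the weak limit of a sequence of operators $T_b$ with $b\in A^2$. Clearly $0\le P_i\le1$. On an eigenfunction, $U_i$ and $U_i^*$ act by conjugate scalars of modulus one, so $P_i$ is the identity on $L^2(\cZ)$.

Let $f\perp L^2(\cZ)$. By telescoping,
\[
\|T_{g_l}f-U_1\cdots U_kf\|_2\le\sum_{i=1}^k\|T_{a_{l,i}}f-U_if\|_2.
\]
As $l\to\infty$, the square of the left side tends to $\|f\|_2^2+\|U_1\cdots U_kf\|_2^2$. The square of the $i$-th term on the right tends to $\|f\|_2^2-\|U_if\|_2^2=\ip{(1-P_i)f}{f}$. The Cauchy--Schwarz inequality now gives $\|f\|_2^2\le k^2\ip{(1-P)f}{f}$. \qed

\section{Proof of Proposition \ref{prop3}}\label{sec3}

Fix $t>0$ and a $\theta$-slow function $\varphi$. We shall approximate $S_t$ by random walks with finitely many steps to choose from.

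\subsection{Probes}
A \emph{probe} is a finite family $(b_\omega)_{\omega\in\Omega}$ in $A^2$. Let $H$ be the real Hilbert space $L^2(\Omega)$ for the uniform probability measure, with norm $\|\cdot\|$. For a bounded measurable function $f:X\to\mathbb R$ and $h\in H$, define
\[
\nabla f(x)=\big(f(b_\omega x)-f(x)\big)_{\omega\in\Omega}\in H,
\qquad
D_hf(x)=\ip{\nabla f(x)}{h},
\]
and
\[
Q^h=\exp(tD_{1+h}),\qquad Q=Q^0.
\]
These operators commute with each other and with $G$. If $h\ge-1$, then $Q^h$ is the Markov operator, at time $t$, of the random walk which takes the step $b_\omega$ at rate $(1+h(\omega))/|\Omega|$.

The first part of the next lemma is the usual reverse Poincar\'e inequality; see \cite{KKRT} for abelian Cayley graphs. The second is the usual change of intensity for a Poisson process.

\begin{lemma}\label{standard}
If $\|h\|_\infty\le1/2$, then at every point of $X$,
\[
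\mathrm{(i)}\quad t\,\|\nabla Q^hf\|^2\le2\,Q^h(f^2),
\qquad\qquad
\mathrm{(ii)}\quad (Q^hf)^2\le e^t\,Q(f^2).
\]
\end{lemma}

\begin{proof}
Put $U_s=\exp(sD_{1+h})$ and $\Gamma(f)=\ip{(\nabla f)^2}{1+h}\ge\frac12\|\nabla f\|^2$. Since $U_s$ commutes with $G$, Jensen's inequality gives
\[
\frac{d}{ds}\,U_s\big((U_{t-s}f)^2\big)=U_s\Gamma(U_{t-s}f)\ge\Gamma(U_tf).
\]
Integrating over $[0,t]$ proves (i).

Let $\omega_1,\dots,\omega_n$ be independent and uniform in $\Omega$, where $n$ is Poisson with mean $t$. Expanding the exponential shows that
\[
Q^hf(x)=\bE\big[\Lambda\cdot f(b_{\omega_1}\cdots b_{\omega_n}x)\big],
\qquad
\Lambda=e^{-t\ip h1}\prod_{i=1}^n\big(1+h(\omega_i)\big).
\]
Since $\bE\Lambda^2=e^{t\|h\|^2}\le e^t$, (ii) follows from the Cauchy--Schwarz inequality.
\end{proof}

To each $x\in X$ we attach a vector, a number and a seminorm on $H$:
\[
\xi(x)=\nabla Q\varphi(x),\qquad N(x)=\big(Q(\varphi^2)(x)\big)^{1/2},
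\]
\[
|r|_x^2=Q\Big((D_r\varphi)^2+\big(D_r(\varphi^2)\big)^2\Big)(x).
\]
The seminorm measures how well a change of the rates in the direction $r$ can be detected from $x$. We have $|r|_x^2=\ip{\Sigma_xr}{r}$ for a positive semidefinite operator $\Sigma_x$ on $H$. From $0\le\varphi\le1$ and $|T_b\varphi-\varphi|\le3\theta\varphi$ for $b\in A^2$, we get
\begin{equation}\label{bounds}
\operatorname{tr}\Sigma_x\le2,\qquad N(x)\le1,\qquad\|\xi(x)\|\le1,\qquad\|\xi(x)\|_\infty\le3\theta N(x).
\end{equation}

\begin{lemma}\label{packing}
For every integer $J\ge1$ there is $K(J)$, independent of the probe, such that the following holds. If $F\subset X$ has at most $2J$ points, then a family of points of $X$ whose mutual distances exceed $1/J$ in the pseudometric
\[
\varrho_F(y,y')=|N(y)-N(y')|+\max_{z\in F}|\xi(y)-\xi(y')|_z
\]
has at most $K(J)$ members.
\end{lemma}

\begin{proof}
The operator $\sum_{z\in F}\Sigma_z$ has trace at most $4J$. Let $\Pi$ be its spectral projection for the eigenvalues greater than $(4J)^{-2}$. Its rank is at most $(4J)^3$, and
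\[
\varrho_F(y,y')\le|N(y)-N(y')|+2\sqrt J\,\|\Pi\xi(y)-\Pi\xi(y')\|+\frac1{2J}.
\]
The pairs $(N(y),\Pi\xi(y))$ lie in a ball of radius $2$ in a Euclidean space of dimension at most $(4J)^3+1$, and the lemma follows.
\end{proof}

\subsection{Steering}
Suppose that $r$ cannot be detected from $x$, and that $r'$ cannot be detected from a neighbour $ax$. The next lemma bounds the derivative of $Q\varphi(x)$ in the direction $r'-r$. The point is that the factor $\sqrt t$ multiplies $\|r'-r\|$, which may be much smaller than $\|r\|$ and $\|r'\|$.

\begin{lemma}\label{steering}
Let $x\in X$, $a\in A$ and $\beta>0$. Let $r,r'\in H$ with $\|r\|_\infty\le\beta$, and put $u=r'-r$. Then
\[
t\,\ip{\xi(x)}{u}\le\theta N(x)\big(4\beta+\sqrt{2t}\,\|u\|\big)+C\mathcal E,
\]
where $C$ depends only on $t$ and $\beta$, and
\[
\mathcal E=(1+\|u\|)\big(|r|_x+|r|_x^{1/2}+|r'|_{ax}\big).
\]
\end{lemma}

\begin{proof}
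Implied constants depend only on $t$ and $\beta$. For $0\le s\le1$, write $Q_s=Q^{sr/(2\beta)}$. Lemma \ref{standard} applies to these operators, and
\begin{equation}\label{derivative}
\frac d{ds}Q_s=\frac t{2\beta}\,Q_sD_r.
\end{equation}
By \eqref{derivative} and Lemma \ref{standard}(ii),
\begin{equation}\label{unchanged}
Q_s\varphi(x)=Q\varphi(x)+O(|r|_x),\qquad Q_s(\varphi^2)(x)=N(x)^2+O(|r|_x).
\end{equation}
Since $|D_r\varphi|\le\beta$, the two parts of Lemma \ref{standard} give
\[
t\,\|\nabla Q_sD_r\varphi(x)\|^2\le2\beta\,Q_s|D_r\varphi|(x)=O(|r|_x).
\]
By \eqref{derivative} again, $D_uQ_s\varphi(x)=\ip{\xi(x)}{u}+O(\mathcal E)$ for every $s$. It therefore suffices to bound the integral over $s\in[0,1]$ of
\begin{equation}\label{three}
tD_uQ_s\varphi(x)=tD_{r'}Q_s\varphi(ax)-tD_rQ_s\varphi(ax)-tD_uQ_s\psi(x),
\end{equation}
where $\psi=T_a\varphi-\varphi$.

The first term on the right is $O(|r'|_{ax})$, by Lemma \ref{standard}(ii).

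By \eqref{derivative}, the second term integrates to $2\beta\big(Q_0\varphi(ax)-Q_1\varphi(ax)\big)$. Since $\varphi$ is $\theta$-slow, this is at most
\[
2\beta\big((1+\theta)Q_0\varphi(x)-(1-\theta)Q_1\varphi(x)\big)\le4\beta\theta N(x)+O(\mathcal E),
\]
where we used \eqref{unchanged} and $Q\varphi\le N$.

Finally, $|\psi|\le\theta\varphi$. By Lemma \ref{standard}(i) and \eqref{unchanged}, the third term in \eqref{three} is at most
\[
\sqrt{2t}\,\|u\|\,\theta\big(Q_s(\varphi^2)(x)\big)^{1/2}\le\sqrt{2t}\,\|u\|\,\theta N(x)+O(\mathcal E).\qedhere
\]
\end{proof}

\subsection{The loss of energy along a path}
By a \emph{configuration} we mean a probe together with a point $x\in X$, elements $a_1,\dots,a_k\in A$, a vector $\zeta\in H$ with $\|\zeta\|\le1$, and points
\[
y_{m,j}\in X\qquad(0\le m<k,\ j\ge1),
\]
where $y_{0,j}=x$ for all $j$. We put
\[
z_{m,j}=a_my_{m-1,j}\quad(1\le m\le k),\qquad
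F_{m,J}=\{y_{m,j},z_{m,j}:1\le j\le J\}\quad(1\le m<k).
\]
The \emph{excess} of the configuration is
\begin{equation}\label{excess}
\Delta=t\big(\|\xi(x)\|^2-\|\xi(x)-\zeta\|^2\big)-50k\theta^2N(x)^2.
\end{equation}

\begin{lemma}\label{energy}
Fix integers $J'>J$, one for each $J\ge1$. Consider a sequence of configurations with the following properties.
\begin{enumerate}
\item[(a)] In each configuration, for all $1\le m<k$ and $J\ge1$, there is $j\in(J,J']$ with $\varrho_{F_{m,J}}(y_{m,j},x)\le1/J$.
\item[(b)] For each $j\ge1$, we have $|\zeta|_{z_{k,j}}\to0$ along the sequence.
\end{enumerate}
Then $\liminf\Delta\le0$.
\end{lemma}

\begin{proof}
Fix a non-principal ultrafilter. Let $\cH$ be the ultraproduct of the Hilbert spaces of the probes, that is, the Hilbert space of bounded sequences modulo those whose norms tend to zero along the ultrafilter. For the rest of the proof, $\xi(x)$, $\xi(y_{m,j})$ and $\zeta$ denote the corresponding vectors in $\cH$. Likewise $N(x)$, $N(y_{m,j})$, $|\cdot|_{y_{m,j}}$ and $|\cdot|_{z_{m,j}}$ denote ultralimits. By \eqref{bounds}, these seminorms are well defined and continuous on $\cH$. Property (a) holds for the limit objects, because $(J,J']$ is a fixed finite set. We abbreviate $N=N(x)$.

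Let $\cK_\beta\subset\cH$ be the set of vectors which are represented by functions bounded by $\beta$. It is convex. It is also closed, being the fixed point set of truncation at $\pm\beta$, which is a $1$-Lipschitz map. Hence it is weakly closed.

Let $1\le m<k$. For each $J$ choose $j(m,J)$ as in (a), and let $\xi_m$ be the weak limit of a subsequence of $\xi(y_{m,j(m,J)})$ as $J\to\infty$. Also put $j(0,J)=1$, $\xi_0=\xi(x)$ and $\xi_k=\xi(x)-\zeta$. Define
\[
r_m=\xi(x)-\xi_m\qquad(0\le m\le k).
\]
Continuous seminorms are weakly lower semicontinuous. So (a), (b) and $r_0=0$ imply that, for every $j$,
\begin{equation}\label{invisible}
|r_{m-1}|_{y_{m-1,j}}=0\qand|r_m|_{z_{m,j}}=0\qquad(1\le m\le k).
\end{equation}
Moreover $N(y_{m,j(m,J)})\to N$, so \eqref{bounds} shows that $r_m\in\cK_\beta$ whenever $0\le m<k$ and $\beta>6\theta N$.

Now fix $1\le m\le k$ and such a $\beta$, and put $u=r_m-r_{m-1}=\xi_{m-1}-\xi_m$. Apply Lemma \ref{steering} in each configuration, at the point $y_{m-1,j}$, with the element $a_m$ and with representatives of $r_{m-1}$ and $r_m$, the former bounded by $\beta$. By \eqref{invisible} the error term vanishes in the limit, so for every $j$,
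\[
t\,\ip{\xi(y_{m-1,j})}{u}\le\theta N(y_{m-1,j})\big(4\beta+\sqrt{2t}\,\|u\|\big).
\]
Take $j=j(m-1,J)$, let $J\to\infty$ along the chosen subsequence, and then let $\beta\to6\theta N$. We obtain
\[
t\,\ip{\xi_{m-1}}{u}\le24\theta^2N^2+\sqrt{2t}\,\theta N\|u\|,
\]
and therefore
\begin{align*}
t\big(\|\xi_{m-1}\|^2-\|\xi_m\|^2\big)&=2t\,\ip{\xi_{m-1}}{u}-t\|u\|^2\\
&\le48\theta^2N^2+2\sqrt{2t}\,\theta N\|u\|-t\|u\|^2\le50\theta^2N^2.
\end{align*}
Summing over $m$ shows that the ultralimit of $\Delta$ is at most zero.
\end{proof}

\subsection{Proof of Proposition \ref{prop3}}
We choose a sequence of probes, and then show that random configurations satisfy the hypotheses of Lemma \ref{energy}.

\subsubsection{The probes}
Put $f=S_t\varphi$. The $P_i$ are Markov operators, so we may take $f$ and each $P_if$ to have values in $[0,1]$. Let $f_1=f,f_2,f_3,\dots$ be dense in the real space $L^2(X,\mu)$.

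For $n\ge1$, let $\Omega_n=\{1,\dots,k\}\times\{1,\dots,n\}$. Since $P_i$ is a weak limit of operators $T_b$, we can choose elements $b_{i,l}\in A^2$, one after another, so that for each $\nu\le n$ the vectors
\[
(T_{b_{i,l}}-P_i)f_\nu,\qquad(i,l)\in\Omega_n,
\]
have pairwise inner products at most $1/n$ in absolute value. This is the $n$-th probe, and we mark the associated objects with the index $n$.

The average of $T_{b_{i,l}}$ over $\Omega_n$ converges strongly to $P$. Hence $Q^{(n)}\varphi\to f$ in $L^2(X,\mu)$. Define $\zeta_n(x)\in H_n$ by
\[
\zeta_n(x)(i,l)=f(b_{i,l}x)-P_if(x).
\]
Then $\|\zeta_n(x)\|\le1$, and near-orthogonality for $f_1=f$ gives
\begin{equation}\label{diffuse}
\int\ip{\zeta_n(x)}{h}^2\,d\mu(x)\le\frac2n\,\|h\|^2\quad\textrm{for all $h\in H_n$.}
\end{equation}
We also have $\int N_n^2\,d\mu=\|\varphi\|_2^2$, and
\begin{align*}
\int\|\xi_n\|^2\,d\mu&\longrightarrow2\,\ip{(1-P)f}{f},\\
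\int\|\xi_n-\zeta_n\|^2\,d\mu&\longrightarrow\frac1k\sum_{i=1}^k\|(1-P_i)f\|_2^2\le\ip{(1-P)f}{f}.
\end{align*}
Let $\Delta_n(x)$ be the quantity \eqref{excess} for the $n$-th probe and $\zeta=\zeta_n(x)$. The proposition will follow once we know that $\limsup\int\Delta_n\,d\mu\le0$. Since $\Delta_n\le t$, it is enough to prove that for every $\delta>0$,
\begin{equation}\label{goal}
\mu\{\Delta_n>\delta\}\le2\delta\quad\textrm{for all large $n$.}
\end{equation}

\subsubsection{Random configurations}
Fix $\delta>0$. For each $J$ choose $J'>J$, independently of $n$, so that
\[
\frac{K(J)}{J'-J}\le\frac{\delta}{k2^J}.
\]
Now fix $n$ and work with the $n$-th probe. Put $\overline\Sigma=\int\Sigma_x\,d\mu(x)$. By the spectral theorem, the measures in the definition of an averaging basis satisfy the mean ergodic theorem. Since $X$ is ergodic and $H_n$ is finite-dimensional, one of these measures, say $\eta$, satisfies
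\begin{equation}\label{mixing}
\int\Big\|\int\Sigma_{gx}\,d\eta(g)-\overline\Sigma\Big\|_{\mathrm{op}}\,d\mu(x)\le\frac1n.
\end{equation}

Let $\mathbf a^{(j)}=(a^{(j)}_1,\dots,a^{(j)}_k)$, $j\ge0$, be independent and identically distributed $k$-tuples of elements of $A$ whose products have law $\eta$. Let $x$ be independent of them, with law $\mu$. Put
\[
g_m^{(j)}=a_1^{(j)}\cdots a_m^{(j)},\qquad x_m=g_m^{(0)}x,\qquad y_{m,j}=\big(g_m^{(j)}\big)^{-1}x_m.
\]
Thus $y_{m,j}$ is reached from $x$ by taking $m$ steps along the path $\mathbf a^{(0)}$ and then $m$ steps back along the path $\mathbf a^{(j)}$. Together with $a_m=a_m^{(0)}$ and $\zeta=\zeta_n(x)$, the points $y_{m,j}$ with $j\ge1$ form a random configuration with excess $\Delta_n(x)$. Note that
\[
y_{m,0}=x\qand z_{m,j}=\big(g_{m-1}^{(j)}\big)^{-1}x_m.
\]

\subsubsection{Property (a)}
Fix $1\le m<k$ and $J$. Since $\mu$ is invariant, $x_m$ is independent of the whole sequence $(\mathbf a^{(j)})_{j\ge0}$. Condition on $x_m$ and on $\mathbf a^{(1)},\dots,\mathbf a^{(J)}$. This determines $F_{m,J}$, while the points
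\[
y_{m,j},\qquad j\in\{0\}\cup(J,J'],
\]
remain independent and identically distributed. Call one of these indices \emph{isolated} if its point is at $\varrho_{F_{m,J}}$-distance greater than $1/J$ from the points of all the other indices. By Lemma \ref{packing}, at most $K(J)$ indices are isolated. By symmetry, the index $0$ is isolated with probability at most $K(J)/(J'-J)$. Summing over $m$ and $J$, we see that (a) fails with probability at most $\delta$.

\subsubsection{Property (b)}
Let $j\ge1$. Then $z_{k,j}=gx'$, where $x'=(g_{k-1}^{(j)})^{-1}x$ has law $\mu$, and $g=g_k^{(0)}$ has law $\eta$ and is independent of $(x,x')$. By \eqref{mixing}, \eqref{diffuse} and $\operatorname{tr}\overline\Sigma\le2$,
\[
\bE\,|\zeta_n(x)|^2_{z_{k,j}}\le\int\ip{\overline\Sigma\,\zeta_n}{\zeta_n}\,d\mu+\frac1n\le\frac5n.
\]
Hence, outside an event of probability at most $\delta$,
\begin{equation}\label{eventb}
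\sum_{j\ge1}2^{-j}\,|\zeta_n(x)|^2_{z_{k,j}}\le\frac5{\delta n}.
\end{equation}

\subsubsection{Conclusion}
Suppose that $\mu\{\Delta_n>\delta\}>2\delta$ for infinitely many $n$. For each of these $n$, some outcome of the random configuration has excess greater than $\delta$ and satisfies both (a) and \eqref{eventb}. The sequence of these outcomes contradicts Lemma \ref{energy}. This proves \eqref{goal}, and with it Proposition \ref{prop3}. \qed

\section{Proof of Proposition \ref{prop4}}\label{sec4}

Suppose the proposition fails for some $k$ and $\delta$. For each $n$, let $(G_n,X_n,\mu_n,A_n,B_n)$ be a counterexample with $R_o=n^2$. We shall build from these a counterexample to Theorem \ref{thm1}.

Fix an orthonormal basis of eigenfunctions for the Kronecker factor of $X_n$. At most $n^2$ of the coefficients of $\one_{B_n}$ exceed $1/n$ in modulus. Let $v_n$ be the sum of the corresponding terms and let $u_n=\one_{B_n}-v_n$. Then
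\begin{equation}\label{counter}
\|u_n\|_2^2>2500\,L_k\cdot\mu_n(A_nB_n\setminus B_n)+\delta.
\end{equation}
By Wiener's lemma, the mean value of $g\mapsto|\ip{T_gu_n}{u_n}|^2$ is the sum of the fourth powers of the moduli of the coefficients of $u_n$, which is at most $n^{-2}$. We can therefore choose $g_{n,1},\dots,g_{n,n}\in G_n$ successively so that
\begin{equation}\label{orth}
|\ip{T_{g_{n,i}}u_n}{T_{g_{n,j}}u_n}|^2\le2/n\quad\textrm{for $i\ne j$.}
\end{equation}
Put $g_{n,j}=e$ for $j>n$.

\subsection{A limit group}
The group $\mathbf G=\prod_nG_n$ acts on $X_n$ through its $n$-th coordinate. Put $\mathbf A=\prod_nA_n$ and $\gamma_j=(g_{n,j})_n$. We make two observations.

First, $\mathbf A^k$ contains a translate of every finite subset of $\mathbf G$, as one sees coordinate by coordinate.

Second, a finite set $F\subset\mathbf G$ and a pattern $c\in\{0,1\}^F$ define the sets
\[
C_n=\big\{x\in X_n:\one_{B_n}(\gamma x)=c(\gamma)\textrm{ for all }\gamma\in F\big\}.
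\]
For every $J$ there are $h_1,\dots,h_J\in\mathbf G$ such that
\begin{equation}\label{erg}
\Big\|\frac1J\sum_{i=1}^JT_{h_i}\one_{C_n}-\mu_n(C_n)\Big\|_2^2\le\frac2J\quad\textrm{for all $n$.}
\end{equation}
Indeed, by the mean ergodic theorem this bound holds on average when the $n$-th coordinates of the $h_i$ are drawn independently from a sufficiently invariant finite subset of $G_n$.

Start with the elements $\gamma_j$, adjoin the elements supplied by these observations, and repeat countably many times. This produces a countable subgroup $\Gamma<\mathbf G$ which contains all $\gamma_j$ and has two properties. The set $A=\mathbf A\cap\Gamma$ is a symmetric basis of order $k$ in $\Gamma$. For all finite $F\subset\Gamma$ and all $c$ and $J$, the bound \eqref{erg} holds with $h_1,\dots,h_J\in\Gamma$.

\subsection{A limit space}
Let $\Gamma$ act on $X=\{0,1\}^\Gamma$ by shifts, and let $B=\{x:x(e)=1\}$. Push $\mu_n$ forward under the equivariant map $x\mapsto(\one_{B_n}(\gamma x))_{\gamma\in\Gamma}$. After passing to a subsequence, these measures converge weakly to an invariant measure $\mu$, and all the limits below exist.

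The bound \eqref{erg} passes to the limit. So the indicator of each cylinder set projects to a constant in the space of invariant functions, and $\mu$ is ergodic. For finite $A'\subset A$ the set $A'B\setminus B$ is clopen, and exhausting $A$ by finite sets gives
\[
\mu(AB\setminus B)\le\lim_n\mu_n(A_nB_n\setminus B_n).
\]
By Theorem \ref{thm1} and \eqref{counter},
\begin{equation}\label{small}
\|\one_B-\bE(\one_B|\cZ)\|_2^2\le2500\,L_k\cdot\mu(AB\setminus B)\le\lim_n\|u_n\|_2^2-\delta.
\end{equation}

On the other hand, for $\gamma\in\Gamma$,
\[
\ip{T_\gamma\one_B}{\one_B}=\lim_n\ip{T_\gamma u_n}{u_n}+\lim_n\ip{T_\gamma v_n}{v_n}.
\]
Both limits are positive definite functions on $\Gamma$. So the spectral measure of $\one_B$ dominates the measure $\sigma$ whose Fourier transform is the first limit, and $\sigma$ has total mass $\lim_n\|u_n\|_2^2$. By \eqref{orth}, the unimodular functions $\chi\mapsto\chi(\gamma_j)$ are pairwise orthogonal in $L^2(\sigma)$. Bessel's inequality, applied to the indicator of a point, shows that $\sigma$ has no atoms. But the left side of \eqref{small} is the mass of the non-atomic part of the spectral measure of $\one_B$, so it is at least $\lim_n\|u_n\|_2^2$. This is a contradiction. \qed

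\section{Appendix: Proofs of the corollaries}

We use the notation of the Correspondence Principle.

\begin{lemma}\label{transfer}
Let $f$ be a finite linear combination of eigenfunctions of $(X,\mu)$, with eigenvalues $\chi_i$. Then there are an invariant mean $m$ on $G$ and a linear combination $p$ of the $\chi_i$ such that
\[
m(\one_B)=\mu(\widetilde B)\qand m\big(|\one_B-p|^2\big)=\|\one_{\widetilde B}-f\|_2^2.
\]
\end{lemma}

\begin{proof}
Write $f=\sum_ic_if_i$, where $|f_i(x)|=1$ and $f_i(gx)=\chi_i(g)f_i(x)$ for all $g$ and all $x$ in a conull set. Let $(F_n)$ be a F\o lner sequence. By the mean ergodic theorem, there are points $x_n$ in this conull set such that the averages of $\one_{\widetilde B}$ and of $|\one_{\widetilde B}-f|^2$ over $F_nx_n$ converge to the respective integrals.

Since $x_o$ has a dense orbit and $\widetilde B$ is clopen, there are $h_n\in G$ with $\one_B(gh_n)=\one_{\widetilde B}(gx_n)$ for all $g\in F_n$. Moreover,
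\[
f(gx_n)=\sum_ic_if_i(x_n)\overline{\chi_i(h_n)}\cdot\chi_i(gh_n).
\]
Pass to a subsequence along which the coefficients of $\chi_i(gh_n)$ converge, and let their limits be the coefficients of $p$. Any weak* cluster point $m$ of the averages over $F_nh_n$ is then as required.
\end{proof}

\subsection{Proof of Corollaries \ref{cor1} and \ref{cor2}}
We have
\[
\mu(A\widetilde B)-\mu(\widetilde B)\le d^*(AB)-d^*(B).
\]
For Corollary \ref{cor1}, take $B_o$ from Theorem \ref{thm1}, approximate $\one_{B_o}$ in $L^2$ by a finite linear combination of eigenfunctions, and apply Lemma \ref{transfer}. For Corollary \ref{cor2}, apply the lemma to the function given by Theorem \ref{thm3}. \qed

\subsection{Proof of Corollary \ref{cor3}}
Let $A$ be a symmetric basis of order $k$ in a non-trivial group $G$, and let $I$ be either of its impact functions.

Suppose first that $\chi\ne1$ and $|\chi(a)-1|\le w$ on $A$. Then $\chi(A)$ lies within $w/4$ of $1$ on the circle of length one. If $\chi(G)$ is dense, let $B$ be the preimage of an arc of length $\alpha$. If $\chi(G)$ has finite order $q$, let $B$ be the preimage of $\lceil\alpha q\rceil$ consecutive points; here $1/q\le w/4$, because $A$ generates $G$. In both cases $d_*(B)\ge\alpha$ and $d^*(AB)\le\alpha+w$. Hence
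\[
I(\alpha)-\alpha\le w(A).
\]

Conversely, suppose $I(\alpha)<\alpha+\lambda/k$. Choose $\eps>0$ with $\eps^2<\alpha(1-\alpha)/2$, and put
\[
R'=\max\big\{R(\lambda,\eps),\,2\lambda/(1-\alpha)\big\}.
\]
We claim that $k\,w(A)\le2R'$. This is clear if $k<R'$, since $w(A)\le2$. Let $k\ge R'$. The Correspondence Principle gives an ergodic $G$-space $(X,\mu')$ and a set $\widetilde B$ with
\[
\alpha\le\mu'(\widetilde B)\le\mu'(A\widetilde B)\le\alpha+\frac\lambda k\le\frac{1+\alpha}2.
\]
The squared distance from $\one_{\widetilde B}$ to the constants is thus at least $\alpha(1-\alpha)/2>\eps^2$. So one of the eigenvalues provided by Theorem \ref{thm3} is non-trivial, and \eqref{bohr} gives $k\,w(A)\le R'$. \qed

\begin{thebibliography}{99}

\bibitem{AR}
Ackelsberg, E.; Richter, F. K.
\emph{An inverse theorem for sumsets of sets of positive density in the integers.}
Preprint, arXiv:2604.12864.

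\bibitem{Au}
Austin, T.
\emph{On the failure of concentration for the $\ell^\infty$-ball.}
Israel J. Math. \textbf{211} (2016), 221--238.

\bibitem{BF}
Bj\"orklund, M.; Fish, A.
\emph{Pl\"unnecke inequalities for countable abelian groups.}
J. Reine Angew. Math. \textbf{730} (2017), 199--224. arXiv:1311.5372.

\bibitem{BF2}
Bj\"orklund, M.; Fish, A.
\emph{Approximate invariance for ergodic actions of amenable groups.}
Discrete Anal. (2019). arXiv:1607.02575.

\bibitem{BuF}
Bulinski, K.; Fish, A.
\emph{Pl\"unnecke inequalities for measure graphs with applications.}
Ergodic Theory Dynam. Systems \textbf{37} (2017), 418--439.

\bibitem{Er}
Erd\H{o}s, P.
\emph{On the arithmetical density of the sum of two sequences one of which forms a basis for the integers.}
Acta Arith. \textbf{1} (1935), 197--200.

\bibitem{Fr}
Friedgut, E.
\emph{Boolean functions with low average sensitivity depend on few coordinates.}
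Combinatorica \textbf{18} (1998), 27--35.

\bibitem{Gr}
Griesmer, J. T.
\emph{Small-sum pairs for upper Banach density in countable abelian groups.}
Adv. Math. \textbf{246} (2013), 220--264.

\bibitem{Ha}
Harper, L. H.
\emph{Optimal numberings and isoperimetric problems on graphs.}
J. Combinatorial Theory \textbf{1} (1966), 385--393.

\bibitem{Jin}
Jin, R.
\emph{Pl\"unnecke's theorem for asymptotic densities.}
Trans. Amer. Math. Soc. \textbf{363} (2011), 5059--5070.

\bibitem{KKL}
Kahn, J.; Kalai, G.; Linial, N.
\emph{The influence of variables on Boolean functions.}
Proc. 29th Symposium on Foundations of Computer Science (1988), 68--80.

\bibitem{KKRT}
Klartag, B.; Kozma, G.; Ralli, P.; Tetali, P.
\emph{Discrete curvature and abelian groups.}
Canad. J. Math. \textbf{68} (2016), 655--674.

\bibitem{NNZ}
Nair, C.; Namayandeh, A.; Zhu, Z.
\emph{From an entropic inequality for sums in abelian groups to the theorems of Ruzsa and Pl\"unnecke.}
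Preprint, arXiv:2610.11614.

\bibitem{Pe}
Petridis, G.
\emph{New proofs of Pl\"unnecke-type estimates for product sets in groups.}
Combinatorica \textbf{32} (2012), 721--733.

\bibitem{Pl}
Pl\"unnecke, H.
\emph{Eine zahlentheoretische Anwendung der Graphentheorie.}
J. Reine Angew. Math. \textbf{243} (1970), 171--183.

\end{thebibliography}
\end{document}
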